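\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The sharp cylindrical defect for Kolmogorov equations]
{The sharp cylindrical defect in the boundary Harnack inequality for the Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
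\subjclass[2020]{Primary 35K65, 35H20; Secondary 35K70, 35B65, 60J65}
\keywords{Kolmogorov equation, boundary Harnack inequality, intrinsic Lipschitz domain, rigidity, entropic repulsion, Airy function.}

\begin{abstract}
We study quotients of positive solutions of
\[
 \K u=\Delta_xu+x\cdot\nabla_yu-\partial_tu=0
\]
which vanish on an intrinsic Lipschitz graph with constant $M$. Nystr\"om proved that these quotients are H\"older continuous if the $C^{0,1/3}_{y_m}$ seminorm of the graph lies below an unspecified threshold, depending on the dimension, on $M$, and on the reference values of the solutions. We prove that, in every dimension, the optimal threshold is
\[
 (c_*+o(1))M^{-2/9}\quad\text{as }M\to\infty,
 \qquad c_*=3^{8/9}2^{-7/9}a_1^{2/3}=2.728\ldots,
\]
where $-a_1$ is the first zero of the Airy function. Below this level only the increasing part of the $y_m$-dependence has to be controlled, and neither the hypothesis nor the H\"older exponent depends on the solutions. Above it, there are dilation-invariant domains in which a quotient has no limit at the vertex. The main new tool is a sharp estimate for the repulsion of a Brownian bridge by an arbitrary continuous wall.
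\end{abstract}

\maketitle

\section{Introduction}

The operator
\[
 \K=\Delta_x+x\cdot\nabla_y-\partial_t,\qquad (x,y,t)\in\R^m\times\R^m\times\R,
\]
describes a Brownian velocity $x$ together with its time integral $y$. It was introduced by Kolmogorov \cite{K} and is a model case of H\"ormander's theorem \cite{H}. We consider non-negative solutions vanishing on the boundary of
\[
 \Omega_\psi=\{(x',x_m,y',y_m,t):x_m>\psi(x',y',y_m,t)\},
\]
where $\psi$ is Lipschitz, with constant $M$, in the intrinsic geometry of $\K$.

For uniformly parabolic equations in Lipschitz domains, the quotient of two such solutions is H\"older continuous up to the boundary. The usual proof rests on the backward Harnack inequality, which bounds the value at a later reference point by the value at an earlier one \cite{FGS,FSY}. For $\K$, Cinti, Nystr\"om, and Polidoro proved a Carleson estimate \cite{CNP13}, and Nystr\"om and Polidoro \cite{NP} obtained H\"older continuity of quotients when $\psi$ does not depend on $y_m$. Litsg{\aa}rd and Nystr\"om \cite{LN} extended this to rough coefficients. Their weak comparison principle also shows that quotients are \emph{bounded} in every intrinsic Lipschitz domain.

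The strongest result on continuity that we know of is due to Nystr\"om \cite[Theorem~3.1]{N}. Suppose that the forward and backward reference values of each solution differ by at most a factor $H$. Then the quotient is H\"older continuous, with an exponent depending on $m,M,H$, provided the \emph{cylindrical defect} of $\psi$, that is, its local $C^{0,1/3}_{y_m}$ seminorm, is at most $\eta_0(m,M,H)$. The number $\eta_0$ is obtained by compactness, letting the defect tend to zero, and the proof says nothing about its size. Whether any smallness is needed is left open in \cite[Remark~3.3]{N}.

We show that smallness is needed, and we determine how much. If $\eta_*(m,M,H)$ is the supremum of the admissible values of $\eta_0$, then for all $m\geq1$ and $H>1$,
\begin{equation}\label{eq:cstar}
 \lim_{M\to\infty}M^{2/9}\eta_*(m,M,H)=c_*:=3^{8/9}\,2^{-7/9}\,a_1^{2/3},
\end{equation}
where $-a_1=-2.338\ldots$ is the largest zero of $\Ai$. The positive half, Theorem~\ref{thm:main}, also strengthens \cite[Theorem~3.1]{N} for each fixed $M$. Its threshold and H\"older exponent are independent of $H$, and its hypothesis is one-sided:
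\begin{equation}\label{eq:one-sided}
 \psi(x',y',y_m+h,t)-\psi(x',y',y_m,t)\leq\eta h^{1/3},\qquad h>0.
\end{equation}
In particular, graphs which are non-increasing in $y_m$ need no smallness at all.

As in \cite{N}, a failure of the backward Harnack inequality leads to a global solution $W\geq0$ which vanishes at an interior point $A$, but not identically. Our limit domain is not cylindrical, so the translation argument of \cite{N} is unavailable. Instead, we select the blow-up scales so that $W$ grows no faster than the reciprocal of the survival probability of the diffusion started at $A$. We then show that trajectories which survive without entering the propagation set of $A$ are much rarer than surviving trajectories from $A$. This forces $W\equiv0$.

The constant $c_*$ comes from the last comparison. Write $\eta=\frac32 3^{1/3}b^{2/3}$ and $\bar a=\frac23a_1$. A trajectory which avoids the propagation set must stay, on average, within distance $b\sqrt s$ of the graph at time $s$. Lifting it by $4b\sqrt s$ raises the graph beneath it by at most $3b\sqrt s$, and so doubles the available room. Per unit of $\log s$, the lift lowers the logarithm of the probability by at most about $Mb/2$, while the extra room raises it by at least about $3\bar a^3/(8b^2)$. The gain exceeds the loss when $Mb^3<\frac34\bar a^3$, which is the condition $\eta<c_*M^{-2/9}$.

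\subsection{Related work}

The theorem of \cite{N} is applied to the Kolmogorov obstacle problem in \cite{N2}. Jeon, Kim, and Oh \cite{JKO} treat obstacle problems with Euclidean Lipschitz free boundaries, where the balance of reference values is automatic. Kim and Weidner \cite{KW} prove boundary Harnack estimates in a different geometry, in which the boundary constrains $y$ rather than $x$.

The Airy density describes a Brownian bridge conditioned to stay above a smooth, strongly curved wall; see Ferrari and Spohn \cite{FS}, and \cite{OV} for random walks. We need an inequality with the same constant for all continuous walls. We derive it from the momentum equation of Schr\"odinger bridges, for which we refer to \cite{C}. The reduction of square-root boundaries to an Ornstein--Uhlenbeck eigenvalue problem goes back to Breiman \cite{Br}.

\subsection{Organization of the paper}

Section~\ref{sec:setting} fixes notation and recalls the local estimates, and Section~\ref{sec:results} contains the statements. The bridge estimate is proved in Section~\ref{sec:bridge} and the rigidity theorem in Section~\ref{sec:rigidity}. Section~\ref{sec:balance} deduces Theorem~\ref{thm:main}. The counterexamples are built in Section~\ref{sec:sharp}, and Section~\ref{sec:conclusion} lists what remains open.

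\section{Geometric setting}\label{sec:setting}

\subsection{Group structure and graph domains}

We use the conventions of \cite{N}. The operator $\K$ is left invariant and homogeneous of degree two with respect to
\[
 (\tilde x,\tilde y,\tilde t)\circ(x,y,t)=(\tilde x+x,\tilde y+y-t\tilde x,\tilde t+t),
 \qquad \delta_r(x,y,t)=(rx,r^3y,r^2t).
\]
Put $\|(x,y,t)\|=|x|+|y|^{1/3}+|t|^{1/2}$ and $d_\K(P,\tilde P)=\|\tilde P^{-1}\circ P\|$, and let $t(P)$ be the time coordinate of $P$. A function $\psi$ is \emph{intrinsic Lipschitz with constant} $M\geq1$ if its values $\psi=\psi(x',y',y_m,t)$ and $\tilde\psi=\psi(\tilde x',\tilde y',\tilde y_m,\tilde t)$ always satisfy
\begin{equation}\label{eq:Lip}
\begin{split}
 |\psi-\tilde\psi|\leq M\bigl(&|x'-\tilde x'|+|y'-\tilde y'+(t-\tilde t)\tilde x'|^{1/3}\\
 &+|y_m-\tilde y_m+(t-\tilde t)\tilde\psi|^{1/3}+|t-\tilde t|^{1/2}\bigr).
\end{split}
\end{equation}
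We write $\Omega=\Omega_\psi$ and $\Delta=\partial\Omega$. For $P_0\in\Delta$, the domain contains $P_0\circ\mathcal C$, where
\[
 \mathcal C=\{x_m>M(|x'|+|y'|^{1/3}+|y_m|^{1/3}+|t|^{1/2})\}.
\]
The corresponding cone with $x_m$ replaced by $-x_m$ lies outside $\overline\Omega$. The domain $\delta_{1/r}(P_0^{-1}\circ\Omega)$ is defined by a function $\psi_{P_0,r}$ with the same constant $M$.

Let $\Lambda=\Lambda(m,M)$ and $c_M=c(m,M)$ be the large constants fixed in \cite[Section~2]{N}; we may assume $\Lambda\geq4M(1+\Lambda^{1/3})$ and $c_M\geq2\Lambda$. Set
\[
 Q_r=\{|x_i|<r\ (i<m),\ |x_m|<c_Mr,\ |y_i|<c_Mr^3\ (i\leq m),\ |t|<2r^2\},
\]
$Q_r(P)=P\circ Q_r$, and $D_r(P)=\Omega\cap Q_r(P)$. The centre is omitted when it is the origin. For $0<R\leq\infty$, the \emph{one-sided defect} $\cyl_R^+(\psi)$ is the least $\eta\geq0$ such that \eqref{eq:one-sided} holds whenever both arguments lie in the projection of $Q_R$. Taking absolute values on the left of \eqref{eq:one-sided} defines $\cyl_R(\psi)\geq\cyl_R^+(\psi)$. The defect in \cite[Theorem~3.1]{N} is $\cyl_2(\psi)$. Translations and dilations preserve \eqref{eq:one-sided}, with the same $\eta$.

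\subsection{Paths and the Kolmogorov diffusion}

A \emph{path} is a curve $(x(s),y(s),t_0-s)$, $0\leq s\leq T$, with $T>0$, $x$ continuous, and $\dot y=x$. If a path in an open set $G$ leads from $P$ to $\tilde P$, then
\begin{equation}\label{eq:Harnack}
 w(\tilde P)\leq Cw(P)
\end{equation}
for all non-negative solutions $w$ in $G$. The constant is independent of $w$ and locally uniform in the endpoints. For smooth $x$ this is the standard Harnack chain estimate \cite{CNP10,NP}. A continuous $x$ can be approximated uniformly by smooth functions with the same endpoint values and the same integral.

Under $\PP_P$, where $P=(x,y,t)$, let
\[
 Z_s=(X_s,Y_s,t-s),\qquad X_s=x+\sqrt2B_s,\qquad Y_s=y+\int_0^sX,
\]
with $B$ a standard Brownian motion in $\R^m$. The generator of $Z$ is $\K$. Let $\tau$ be the exit time from $\Omega$, and put
\[
 p_P(T)=\PP_P(\tau>T),\qquad h_T(P)=p_P(t(P)+T)\quad\text{for }t(P)>-T.
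\]
For bounded Borel $F$, the function $P\mapsto\EE_P[F(Z_{t(P)+T});\tau>t(P)+T]$ is a solution in $\Omega\cap\{t>-T\}$. It vanishes continuously on $\Delta$. Indeed, by scaling and Blumenthal's law, the process started on $\Delta$ enters the open exterior cone immediately, and trajectories depend continuously on the starting point. This applies in particular to $h_T$. Moreover $h_T>0$ in $\Omega\cap\{t>-T\}$, because every tube around a path has positive probability.

\subsection{Reference points and local estimates}

Let
\[
 A_r^\pm=(0',\Lambda r,0',\mp\tfrac23\Lambda r^3,\pm r^2),\qquad A_r=(0',\Lambda r,0',0,0),
\]
and let $A_r^\pm(P_0)$, $A_r(P_0)$ be their left translates by $P_0$. The following known estimates need no assumption on the defect.

\begin{lemma}\label{lem:local}
There is $K=K(m,M)\geq2$ with the following property. Let $0\in\Delta$, and let $w,\tilde w\geq0$ be solutions in $D_{2r}$ vanishing continuously on $\Delta\cap Q_{2r}$. Then, for $P\in D_{r/K}$,
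\begin{align}
 w(P)&\leq K(\|P\|/r)^{1/K}\sup\nolimits_{D_{2r}}w,\label{eq:decay}\\
 w(P)&\leq Kw(A_r^+),\label{eq:Carleson}\\
 w(P)\,\tilde w(A_r^-)&\leq Kw(A_r^+)\,\tilde w(P).\label{eq:weak}
\end{align}
Furthermore $Q_{r/K}(A_r)\subset D_{2r}$ and, for $\tilde P\in Q_{r/K}(A_r)$ and $0<\rho\leq r$,
\begin{equation}\label{eq:chains}
 w(A_r^-)\leq Kw(\tilde P)\leq K^2w(A_r^+),\qquad w(A_r^-)\leq K(r/\rho)^Kw(A_\rho^-).
\end{equation}
\end{lemma}

The first three estimates are \cite[Theorems~3.2, 3.3 and Lemma~9.1]{LN}, in the box form given in \cite[Lemmas~4.1, 4.2 and 6.1]{N}. Reference points at comparable scales are interchanged by \eqref{eq:Harnack}. No positivity has to be assumed in \eqref{eq:weak}: it is trivial if $\tilde w(A_r^-)=0$, and otherwise one applies it to $w+\eps\tilde w$. The estimates \eqref{eq:chains} are Harnack chains inside $\mathcal C$; see \cite[Lemmas~2.2 and 4.2]{N}.

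\section{Main results}\label{sec:results}

We state the results at the origin and at scale one. Throughout, $\bar a=\frac23a_1$, so that the constant in \eqref{eq:cstar} can be written as
\begin{equation}\label{eq:cstar2}
 c_*=\tfrac32\,3^{1/3}\bigl(\tfrac34\bar a^3\bigr)^{2/9}.
\end{equation}

\subsection{Boundary comparison below the threshold}

\begin{theorem}\label{thm:main}
Let $m\geq1$ and $0<\gamma<c_*$. There is $M_0=M_0(m,\gamma)$ such that the following holds for every $M\geq1$, with constants $C\geq1$ and $\kappa,\sigma\in(0,1)$ depending only on $m,M,\gamma$. Let $\psi$ be intrinsic Lipschitz with constant $M$, let $0\in\Delta$, and assume
\begin{equation}\label{eq:hyp}
 \cyl_2^+(\psi)\leq\gamma\max\{M,M_0\}^{-2/9}.
\end{equation}
Let $u,v\geq0$ solve $\K u=\K v=0$ in $D_2$ and vanish continuously on $\Delta\cap Q_2$, and let $u(A_1^-)>0$. Then $u>0$ in $D_\kappa$, and for $P,\tilde P\in D_\kappa$,
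\begin{equation}\label{eq:Holder}
 \left|\frac{v(P)}{u(P)}-\frac{v(\tilde P)}{u(\tilde P)}\right|
 \leq C\,d_\K(P,\tilde P)^\sigma\,\frac{u(A_1^+)\,v(A_1^+)}{u(A_1^-)^2}.
\end{equation}
Moreover, for $P_1\in\Delta\cap Q_\kappa$ and $0<r\leq\kappa$,
\begin{equation}\label{eq:backward}
 \frac{u(A_r^+(P_1))}{u(A_r^-(P_1))}\leq C\,\frac{u(A_1^+)}{u(A_1^-)}.
\end{equation}
\end{theorem}

\begin{remark}
Applied to $\psi_{P_0,r}$, the theorem gives the corresponding statement at any boundary point and scale. If \eqref{eq:one-sided} holds globally, with $\eta$ equal to the right-hand side of \eqref{eq:hyp}, then all scales are allowed. If it holds for all small $h$, then all small scales are allowed. The latter case includes the asymptotically cylindrical domains of \cite{N}.
\end{remark}

\subsection{Optimality of the threshold}

The reference imbalance $\mathfrak h(u)$ is the larger of $u(A_1^+)/u(A_1^-)$ and its reciprocal.

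\begin{theorem}\label{thm:sharp}
Let $m\geq1$, $\gamma>c_*$, and $H>1$. For every sufficiently large $M$ there is an intrinsic Lipschitz function $\psi$ with constant $M$ such that $\Omega_\psi$ is dilation invariant,
\[
 \cyl_\infty(\psi)\leq\gamma M^{-2/9},
\]
and the following holds. There are positive solutions $u,v$ in $D_2$, vanishing continuously on $\Delta\cap Q_2$ and with $\mathfrak h(u),\mathfrak h(v)\leq H$, such that $v/u$ has no limit at the origin.
\end{theorem}

Let $\eta_*(m,M,H)$ be the supremum of those $\eta_0$ for which the conclusion of \cite[Theorem~3.1]{N} holds. That is, there are $C,\kappa,\sigma>0$ such that, whenever $\cyl_2(\psi)\leq\eta_0$ and $\mathfrak h(u),\mathfrak h(v)\leq H$, the quotient $v/u$, normalized to equal one at $A_1$, lies in $[C^{-1},C]$ on $D_\kappa$ and has $\sigma$-H\"older seminorm at most $C$ there.

\begin{corollary}
For every $m\geq1$ and $H>1$, $\lim_{M\to\infty}M^{2/9}\eta_*(m,M,H)=c_*$.
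\end{corollary}

\begin{proof}
If $\mathfrak h(u),\mathfrak h(v)\leq H$, the three reference values of each solution are comparable by \eqref{eq:chains}. Thus \eqref{eq:weak} and \eqref{eq:Holder} show that the lower limit is at least $c_*$. Theorem~\ref{thm:sharp} shows that the upper limit is at most $c_*$.
\end{proof}

\section{Brownian bridges above an arbitrary wall}\label{sec:bridge}

In this section $\BB$ is the law of a one-dimensional bridge of $\sqrt2B$, and $X>g$ means that the inequality holds at all times.

We use standard facts on log-concavity \cite{Bo}, \cite[Section~5]{LV}. If a Gaussian measure is restricted to a convex set, and possibly tilted by the exponential of a linear functional, then linear functionals have log-concave laws. If $U\geq0$ has a log-concave density and mean $\mu$, then $\EE U^2\leq2\mu^2$, the tail $F(u)=\PP(U\geq u)$ is log-concave, and $e^{-1}\leq F(\mu)\leq1-e^{-1}$. Since $F(0)=1$, we have $F((1+\eps)\mu)\leq F(\mu)^{1+\eps}$. Hence, with an absolute constant $c>0$,
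\begin{equation}\label{eq:window}
 \PP(\mu\leq U\leq(1+\eps)\mu)\geq c\eps,\qquad0<\eps\leq1.
\end{equation}

\subsection{An extremal property of the Airy density}

Let $\nu=\mathsf e^2$ be the probability density on $(0,\infty)$ for which $\mathsf e(r)$ is a multiple of $\Ai(r-a_1)$, and let $\mathcal N(r)=\int_r^\infty\nu$. From $\mathsf e''=(r-a_1)\mathsf e$ we get $(\mathsf e'^2-\mathsf e\mathsf e'')'=-\mathsf e^2$, so
\begin{equation}\label{eq:Airy}
 -\nu(\log\nu)''=2(\mathsf e'^2-\mathsf e\mathsf e'')=2\mathcal N.
\end{equation}
Integration gives $\int\mathcal N=-2\int\mathsf e\mathsf e''=2a_1-2\int\mathcal N$. The mean of $\nu$ is therefore $\int\mathcal N=\bar a$.

\begin{lemma}\label{lem:static}
Let $\rho$ be a log-concave probability density on $(0,\infty)$ with mean $d$, such that $\rho(x)/x^2$ is smooth and positive on $[0,\infty)$. Let $S$ be the increasing map which transports $\nu$ to $\rho$, and let $\Pi=-\rho(\log\rho)''\geq0$. Then
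\[
 \int_0^\infty\Pi(S(r))\dd r\geq2\bar a^4d^{-3}.
\]
\end{lemma}

\begin{proof}
The cube roots of both distribution functions are smooth coordinates near $0$, so $S$ is a smooth diffeomorphism of $[0,\infty)$. Put $\omega=1/S'$. Then $\rho\circ S=\nu\omega$ and $\partial_x=\omega\partial_r$. By \eqref{eq:Airy},
\[
 \Pi\circ S=-\nu\omega^2(\omega\nu'/\nu+\omega')'=2\mathcal N\omega^3-\omega^2(\nu\omega')'.
\]
Since $\nu(0)=0$,
\[
 -\int_0^R\omega^2(\nu\omega')'=2\int_0^R\nu\omega\omega'^2-\tfrac13\nu(R)(\omega^3)'(R).
\]
We have $\liminf_{R\to\infty}\nu(R)(\omega^3)'(R)\leq0$. Otherwise $\omega$ would grow at least exponentially, and $S$ would be bounded. Hence $\int\Pi\circ S\geq2\int\mathcal N\omega^3$. Now $\int\mathcal N=\bar a$ and $\int\mathcal N/\omega=\int S\nu=d$, so Jensen's inequality completes the proof.
\end{proof}

\subsection{The effect of lowering the wall}

\begin{lemma}\label{lem:pressure}
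Let $g\in C^\infty[0,1]$, and let $\BB$ be a bridge on $[0,1]$ with both endpoints above $g$. Let $d(s)$ be the mean of $X_s-g(s)$ under $\BB(\,\cdot\mid X>g)$. There is an absolute constant $C$ such that, for $0\leq\chi\in C_c^\infty(0,1)$,
\begin{equation}\label{eq:pressure}
 \frac{\mathrm d}{\mathrm d\theta}\Big|_{\theta=0}\log\BB(X>g-\theta\chi)
 \geq\bar a^3\int_0^1\frac{\chi(s)}{d(s)^3}\dd s-C\int_0^1|\ddot\chi(s)|\,d(s)\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\EE$ denote expectation under the conditioned law. By the Cameron--Martin formula, the left-hand side of \eqref{eq:pressure} equals $-\frac12\int\ddot\chi\,\EE X_s\dd s$.

The conditioned density of $X_s$ is $\rho=\phi\hat\phi$, where $\phi$ and $\hat\phi$ are multiples of the forward and backward Dirichlet heat kernels of $\{x>g(s)\}$. Thus $\phi_s=\phi_{xx}$ and $\hat\phi_s=-\hat\phi_{xx}$. For $0<s<1$, both functions are smooth up to the wall and vanish there to exactly first order, by Hopf's lemma. They have Gaussian decay in $x$, as do their derivatives. Since $\rho(s,\cdot)$ is log-concave, Lemma~\ref{lem:static} applies to $\rho(s,g(s)+\cdot)$.

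Put $j=\phi\hat\phi_x-\phi_x\hat\phi$, $\Phi=\int_{g(s)}^x\rho$, and $\Pi=-\rho(\log\rho)_{xx}$. Using $4\phi_x\hat\phi_x=(\rho_x^2-j^2)/\rho$, we find
\[
 \rho_s=-j_x,\qquad\Phi_s=-j,\qquad
 j_s=(4\phi_x\hat\phi_x-\rho_{xx})_x=(\Pi-j^2/\rho)_x.
\]
For a function $\varphi$ on $[0,1)$, let $L_\varphi(s)=\int x\,\varphi(\Phi)\rho\dd x$. If $\varphi(0)=0$ and $\varphi'\in C_c^\infty(0,1)$, integration by parts gives $\dot L_\varphi=\int\varphi(\Phi)j\dd x$ and
\[
 \ddot L_\varphi=-\int\varphi'(\Phi)j^2\dd x-\int\varphi'(\Phi)\rho\,(\Pi-j^2/\rho)\dd x
 =-\int\varphi'(\Phi)\rho\,\Pi\dd x.
\]

Let $\alpha$ be the quantile function of $\nu$ divided by $\bar a$, so that $\int_0^1\alpha=1$. Choose $\varphi_n$ as above with $0\leq\varphi_n'\uparrow\alpha'$. Then $\varphi_n\to\alpha$ in $L^2(0,1)$, and $L_{\varphi_n}\to L_\alpha$ locally uniformly in $s$. The substitution $x=g(s)+S(r)$ turns $\alpha'(\Phi)\rho\dd x$ into $\dd r/\bar a$. Monotone convergence and Lemma~\ref{lem:static} therefore yield
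\[
 -\frac12\int\ddot\chi L_\alpha\dd s\geq\bar a^3\int\chi\,d(s)^{-3}\dd s.
\]
Finally, $\Phi(s,X_s)$ is uniformly distributed. Hence $L_\alpha(s)-\EE X_s$ is the covariance of $X_s$ and $\alpha(\Phi(s,X_s))$. The variance of $X_s$ is at most $d(s)^2$, so $|L_\alpha(s)-\EE X_s|\leq Cd(s)$.
\end{proof}

We write $\langle\cdot\rangle$ for the average over the time interval of the bridge.

\begin{proposition}\label{prop:block}
For each $\eps\in(0,1)$ there is $b_0(\eps)>0$ with the following property. Let $\BB$ be a bridge on a compact interval $I$, with arbitrary endpoints. Let $g\in C(I)$, $d>0$, and $0<b\leq b_0|I|^{1/2}$. Then
\begin{multline}\label{eq:block}
 \BB\bigl(X>g-b,\ \langle X-g\rangle\leq d+\eps b\bigr)\\
 \geq\exp\Bigl(\frac{\bar a^3|I|}{8b^2}\Bigl(10-\frac{7d}b-\eps\Bigr)\Bigr)\,
 \BB\bigl(X>g,\ \langle X-g\rangle\leq d\bigr).
\end{multline}
\end{proposition}

\begin{proof}
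By scaling, let $I=[0,1]$. We may assume that $d\leq2b$ and that both endpoints lie above $g$, since \eqref{eq:block} is otherwise trivial. We may also assume that $g$ is smooth. The general case follows by applying the result, with $\eps/2$, to smooth $g_n\geq g$ converging uniformly to $g$.

Fix $\chi\in C_c^\infty(0,1)$ with $0\leq\chi\leq1$ and $c_\chi:=(\int\chi^{1/4})^4\geq1-\eps/20$. For $0\leq\theta\leq b$ and $k\geq0$, put
\[
 \mathcal F(\theta,k)=\log\int_{\{X>g-\theta\chi\}}e^{k(d-\langle X-g\rangle)}\dd\BB,
 \qquad\mathcal J(\theta)=\min_{k\geq0}\mathcal F(\theta,k),
\]
and let $\BB_{\theta,k}$ be the corresponding tilted probability measure. Clearly
\begin{equation}\label{eq:J0}
 \BB(X>g,\ \langle X-g\rangle\leq d)\leq e^{\mathcal J(0)}.
\end{equation}
The function $\mathcal F$ is smooth, by the Cameron--Martin formula, and strictly convex in $k$. It tends to infinity with $k$, uniformly in $\theta$, because $\{X>g,\langle X-g\rangle<d/2\}$ has positive probability. Thus the minimizer $k_\theta$ is unique and continuous in $\theta$, and $\mathcal J'(\theta)=\partial_\theta\mathcal F(\theta,k_\theta)$. Under $\BB_{\theta,k_\theta}$ the mean of $\langle X-g\rangle$ is at most $d$, with equality if $k_\theta>0$.

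Tilting by $e^{-k\langle X\rangle}$ shifts the bridge by $-ks(1-s)$. We may therefore estimate $\partial_\theta\mathcal F$ by Lemma~\ref{lem:pressure}, with the wall $g+k_\theta s(1-s)-\theta\chi$. The mean distance $d(s)$ to this wall satisfies $\int d(s)\dd s\leq d+\theta\leq3b$. H\"older's inequality gives
\[
 \mathcal J'(\theta)\geq c_\chi\bar a^3(d+\theta)^{-3}-C_\eps b.
\]
The convex function $u^{-2}-(1+u)^{-2}$ lies above its tangent $(10-7u)/4$ at $u=1$. Taking $u=d/b$, we obtain
\begin{equation}\label{eq:Jgain}
\begin{split}
 \mathcal J(b)-\mathcal J(0)&\geq\frac{c_\chi\bar a^3}2\Bigl(\frac1{d^2}-\frac1{(d+b)^2}\Bigr)-C_\eps b^2\\
 &\geq\frac{\bar a^3}{8b^2}\Bigl(10-\frac{7d}b-\frac\eps2\Bigr)-C_\eps b^2.
\end{split}
\end{equation}

Under $\BB_{b,k_b}$, the variable $U=\langle X-g+b\chi\rangle$ is non-negative and log-concave, with mean $\mu\leq3b$. On the event $\mu\leq U\leq(1+\eps/3)\mu$, we have $\langle X-g\rangle\leq d+\eps b$ and $k_b(\langle X-g\rangle-d)\geq0$. Undoing the tilt and using \eqref{eq:window}, we see that the left-hand side of \eqref{eq:block} is at least $\frac13c\eps\,e^{\mathcal J(b)}$. Together with \eqref{eq:J0} and \eqref{eq:Jgain}, this proves the claim for small $b$.
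\end{proof}

\section{Global rigidity}\label{sec:rigidity}

In this section $\psi$ is intrinsic Lipschitz with constant $M$. We fix $A\in\Omega$ and let $\mathcal A$ be the set of endpoints of paths in $\Omega$ starting at $A$. A path in $\Omega$ which meets $\mathcal A$ remains in $\mathcal A$ afterwards.

\subsection{Propagation and survival}

The first lemma extends \cite[Lemma~5.1]{N} to non-cylindrical domains.

\begin{lemma}\label{lem:reach}
{\rm(i)} If two points of $\Omega$ differ only in $x_m$ and one of them lies in $\mathcal A$, then so does the other.

{\rm(ii)} Given $(x',y',t)$ with $t<t(A)$, all points $(x',x_m,y',y_m,t)\in\Omega$ with $y_m$ sufficiently large lie in $\mathcal A$.
\end{lemma}

\begin{proof}
(i) To change the terminal value of $x_m$ by $c$, add $c\,\varphi((T-s)/\eps)$ to $x_m(s)$. Here $\varphi$ is continuous, vanishes on $[1,\infty)$, and satisfies $\varphi(0)=1$, $-\eps'\leq\varphi\leq1$, and $\int_0^1\varphi=0$. The terminal value of $y_m$ is unchanged. If first $\eps'$ and then $\eps$ is chosen small, the path stays in $\Omega$.

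(ii) Choose a quadratic polynomial $x'(s)$ for which $(x'(s),y'(s))$ has the prescribed endpoints. Let $f(y,s)=\psi(x'(s),y'(s),y,t(A)-s)$, and let $c>0$ be the height of $A$ above the graph. By \eqref{eq:Lip}, $|f(y+h,s)-f(y,s)|\leq M|h|^{1/3}$. Peano's theorem thus gives a solution of $\dot y=f(y,s)+c$ on the whole interval, starting from the $y_m$-coordinate of $A$. For every $a\geq M^{3/2}$, the function $y_a=y+as^{3/2}$ has the same initial value and slope, and $\dot y_a>f(y_a,s)$. Hence all large terminal values of $y_m$ are attained, and (i) applies.
\end{proof}

\begin{lemma}\label{lem:survival}
Let $\eps\in(0,1)$ and $N=(1+4\eps)M$. If $\cyl_\infty^+(\psi)\leq1$ and $M$ is sufficiently large in terms of $m$ and $\eps$, then for each $P\in\Omega$ there is $c>0$ with
\[
 p_P(T)\geq c\,T^{-N^2/16},\qquad T\geq1.
\]
\end{lemma}

\begin{proof}
Translate so that $\psi(0)=0$ and $P=(0',x_m,0',0,0)$. Let $N_1=(1+3\eps)M$, define $s_0$ by $x_m=(N_1+\frac12)\sqrt{s_0}$, and put $\bar s=\max\{s,s_0\}$. Consider the event that, for $0\leq s\leq T$,
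\[
 |X^i_s|<\eps^3\sqrt{\bar s}/m\quad(i<m),\qquad N_1\sqrt{\bar s}<X_s^m<(N_1+1)\sqrt{\bar s}.
\]
On this event, $|X_s'|$ and $|Y_s'|^{1/3}$ are at most $\eps\sqrt{\bar s}$, and $0\leq Y_s^m\leq(N_1+1)\bar s^{3/2}$. By \eqref{eq:one-sided} and \eqref{eq:Lip}, for large $M$,
\[
 \psi(X_s',Y_s',Y_s^m,-s)\leq\bigl((1+2\eps)M+(N_1+1)^{1/3}\bigr)\sqrt{\bar s}<X_s^m.
\]
Thus $\tau>T$. In the time variable $\log s$, the coordinates of $X_s/\sqrt s$ are independent diffusions with generator $\partial_x^2-\frac x2\partial_x$. This operator is conjugate to $\partial_x^2-\frac{x^2}{16}+\frac14$. The event therefore has probability at least $cT^{-\lambda}$, where $\lambda$ is the sum of the principal Dirichlet eigenvalues of the $m$ intervals. For large $M$ we have $\lambda\leq(N_1+1)^2/16+C(m,\eps)\leq N^2/16$.
\end{proof}

\subsection{Trajectories which avoid the propagation set}

\begin{proposition}\label{prop:trapped}
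Let $0<\gamma<c_*$. There is $M_0=M_0(m,\gamma)$ such that, if $M\geq M_0$ and $\cyl_\infty^+(\psi)\leq\gamma M^{-2/9}$, then for each $P\in\Omega$ with $t(P)<t(A)$,
\[
 \PP_P(\tau>T,\ Z_T\notin\mathcal A)=O\bigl(T^{-1}p_A(T/2)\bigr)\qquad\text{as }T\to\infty.
\]
\end{proposition}

\begin{proof}
Define $b$ by $\gamma M^{-2/9}=\frac323^{1/3}b^{2/3}$. By \eqref{eq:cstar2},
\begin{equation}\label{eq:Mb}
 4Mb^3=3\bar a^3(\gamma/c_*)^{9/2}.
\end{equation}
A small $\eps=\eps(\gamma)\in(0,\frac1{10})$ will be fixed at the end, and $M$ is large in terms of $m,\gamma,\eps$. Constants $C,C_1$ are absolute. Constants $C'$ may depend on all the data, but not on $T$, on the integer $n$ below, or on the conditioning.

Let $P=(x',x_m,y',y_m,t)$. By Lemma~\ref{lem:reach}, we can choose $s_0>0$ so that $\mathcal A$ contains every point of $\Omega$ with the same $(x',y',t)$ as $P$ and with $y_m$-coordinate at least $y_m+bs_0^{3/2}$. Relabel time so that the process starts from $P$ at $s=s_0$. Put
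\[
 s_i=e^{i\eps}s_0,\qquad I_i=[s_i,s_{i+1}],\qquad b_i=b\sqrt{s_i}.
\]
Let $\mathcal T_n$ be the event that the process survives until $s_n$ and is then outside $\mathcal A$.

Condition on the whole trajectory of $X'$ and on $X^m_{s_0},\ldots,X^m_{s_n}$. From now on we write $X,Y$ for $X^m,Y^m$. Under the conditional law $\BB$, the restrictions of $X$ to $I_0,\ldots,I_{n-1}$ are independent bridges. Survival means $X_s>f(Y_s,s)$, where $f(y,s)=\psi(X_s',Y_s',y,t-s+s_0)$. The function $f$ is continuous, and the hypothesis reads
\begin{equation}\label{eq:f}
 f(y+ubs^{3/2},s)-f(y,s)\leq\tfrac32(3u)^{1/3}b\sqrt s,\qquad u\geq0.
\end{equation}

\smallskip\noindent\emph{Step 1: a barrier.}
Let $\beta_j$ solve $\dot\beta_j=f(\beta_j,s)+1/j$ with $\beta_j(s_0)=y_m+bs_0^{3/2}$. Together with $(X',Y')$, the pair $(\dot\beta_j,\beta_j)$ defines a path in $\Omega$ which starts, and hence stays, in $\mathcal A$. On $\mathcal T_n$ the process never visits $\mathcal A$. By Lemma~\ref{lem:reach}(i), $Y$ never equals $\beta_j$, and so $Y<\beta_j$. A subsequence of $\beta_j$ converges uniformly on $[s_0,s_n]$ to a solution of $\dot\beta=f(\beta,s)$, and $Y\leq\beta$ on $\mathcal T_n$.

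Call a $C^1$ function $Y$ \emph{trapped} on an interval if $\dot Y>f(Y,s)$ and $Y\leq\beta$ there. Define the normalized gap
\[
 G(y,s)=\frac{\beta(s)-y}{bs^{3/2}}.
\]
By \eqref{eq:f} and the inequality $\frac32(3u)^{1/3}\leq1+\frac32u$,
\begin{equation}\label{eq:beta}
 \dot\beta(s)\leq f(y,s)+b\sqrt s\,\bigl(1+\tfrac32G(y,s)\bigr)\qquad\text{for }y\leq\beta(s).
\end{equation}
For trapped $Y$, the function $G_s=G(Y_s,s)$ satisfies
\begin{equation}\label{eq:G}
 s\dot G_s=\frac{\dot\beta-\dot Y_s}{b\sqrt s}-\frac32G_s\leq\frac32\bigl((3G_s)^{1/3}-G_s\bigr)\leq1.
\end{equation}
On $\mathcal T_n$ we have $G_{s_0}=1$, and $G_s$ decreases whenever it exceeds $\sqrt3$. Hence $0\leq G_s\leq2$.

\smallskip\noindent\emph{Step 2: decomposition into product events.}
A \emph{label} is a sequence $k_0,\ldots,k_n\in\eps^2\mathbb Z\cap[0,2]$ with $|k_0-1|<\eps^2$. There are at most $(3/\eps^2)^{n+1}$ labels. Given a label, let $E_i$ be the set of $X\in C(I_i)$ having a primitive $Y^0$ which is trapped on $I_i$ and satisfies
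\begin{equation}\label{eq:label}
 |G(Y^0_{s_j},s_j)-k_j|<\eps^2,\qquad j=i,i+1.
\end{equation}
The set $E_i$ is open, since lowering $Y^0$ slightly makes all the inequalities strict. The event $\mathcal T_n$ is contained in the union, over all labels, of $\bigcap_iE_i$. Fix a label for which no $E_i$ is empty, and put
\[
 \ell_i=1+\frac{k_i-k_{i+1}}\eps,\qquad\text{so that}\qquad\sum_{i<n}\ell_i\leq n+\frac2\eps.
\]

\smallskip\noindent\emph{Step 3: enlarging the events.}
If $\ell_i>2$, let $E_i'=E_i$. Suppose that $\ell_i\leq2$. By \eqref{eq:G} and \eqref{eq:label}, every primitive $Y^0$ in the definition of $E_i$ satisfies
\[
 Y^0_s\in J(s):=\{y\leq\beta(s):|G(y,s)-k_i|\leq3\eps\},\qquad s\in I_i.
\]
Let $g(s)=\min_{y\in J(s)}f(y,s)$. This function is continuous, and $X>g$ on $E_i$. Apply \eqref{eq:beta} at a minimizer and insert the result in the identity in \eqref{eq:G}. For $G_s=G(Y^0_s,s)$ this gives
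\[
 s\dot G_s\leq1+9\eps-\frac{X_s-g(s)}{b\sqrt s},
 \qquad\text{whence}\qquad
 \int_{I_i}\frac{X_s-g(s)}{bs^{3/2}}\dd s\leq\eps(\ell_i+11\eps).
\]
Consequently $d_i:=\sup_{X\in E_i}\langle X-g\rangle$ satisfies $0<d_i\leq(\ell_i+C\eps)b_i$. Define
\[
 E_i'=\{X\in C(I_i):X>g-b_i,\ \langle X-g\rangle\leq d_i+\eps b_i\}.
\]
For large $M$ we have $b\leq b_0(\eps)\sqrt\eps$, and Proposition~\ref{prop:block} yields
\[
 \BB(E_i')\geq\exp\Bigl(\frac{\bar a^3(e^\eps-1)}{8b^2}(10-7\ell_i-C\eps)\Bigr)\BB(E_i).
\]
This also holds when $\ell_i>2$, since the exponent is then negative. By independence, for small $\eps$,
\begin{equation}\label{eq:gain}
 \BB\Bigl(\bigcap_iE_i\Bigr)\leq C'\exp\Bigl(-\frac{(3-C\eps)\bar a^3}{8b^2}\,\eps n\Bigr)\,\BB\Bigl(\bigcap_iE_i'\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 4: the lifted trajectories survive.}
Let $X\in\bigcap_iE_i'$, and let $Y$ be its primitive with $Y_{s_0}=y_m$. We claim that for each $s\in[s_0,s_n]$ there is $y^*\leq\beta(s)$ with
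\begin{equation}\label{eq:ystar}
 X_s>f(y^*,s)-b\sqrt s,\qquad Y_s\leq y^*+C_1\eps bs^{3/2}.
\end{equation}
Define $\bar y_i$ by $G(\bar y_i,s_i)=k_i$. By \eqref{eq:label}, every element of $E_i$ has integral at most $\bar y_{i+1}-\bar y_i+C\eps^2bs_i^{3/2}$. By the definition of $d_i$, the same holds for $E_i'$, with a larger $C$. Summing a geometric series gives
\[
 Y_{s_i}\leq\bar y_i+C\eps bs_i^{3/2}.
\]
Let $s\in I_i$. If $\ell_i>2$, take $y^*=Y^0_s$, where $Y^0$ is the trapped primitive of $X|_{I_i}$; the difference $Y-Y^0$ is constant on $I_i$. If $\ell_i\leq2$, let $y^*\in J(s)$ satisfy $f(y^*,s)=g(s)$. The first inequality in \eqref{eq:ystar} is then clear. For the second, take any $X^0\in E_i$ with its primitive $Y^0$. Since $X^0>g$ and $X>g-b_i$,
\[
 Y_s-Y_s^0\leq Y_{s_i}-Y^0_{s_i}+\int_{I_i}(X-g+b_i)\leq C\eps bs_i^{3/2}.
\]
Both $Y^0_s$ and $y^*$ belong to $J(s)$, whose length is at most $6\eps bs^{3/2}$. This proves the claim.

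Now put
\[
 \theta=4+C_1\eps,\qquad z(s)=\tfrac23\theta bs^{3/2},\qquad\tilde X=X+\dot z,\qquad\tilde Y=Y+z.
\]
At any time at which $\tilde Y_s\geq\beta(s)$, we have $\tilde Y_s\geq y^*$. Then \eqref{eq:f} and \eqref{eq:ystar} give
\[
 f(\tilde Y_s,s)\leq f(y^*,s)+\tfrac32(8+5C_1\eps)^{1/3}b\sqrt s\leq f(y^*,s)+(\theta-1)b\sqrt s<\tilde X_s.
\]
Initially $\tilde Y>\beta$. At a first time with $\tilde Y_s=\beta(s)$, the last display would give $\tilde X_s>\dot\beta(s)$, which is impossible. Hence $\bigcap_iE_i'$ is contained in
\[
 \mathcal R_n=\{\tilde X_s>f(\tilde Y_s,s)\text{ for }s_0\leq s\leq s_n\}.
\]
This event depends neither on the label nor on the choice of $\beta$. Summing \eqref{eq:gain} over the labels and then removing the conditioning, we obtain
\begin{equation}\label{eq:TR}
 \PP_P(\mathcal T_n)\leq C'(3/\eps^2)^n\exp\Bigl(-\frac{(3-C\eps)\bar a^3}{8b^2}\,\eps n\Bigr)\PP_P(\mathcal R_n).
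\end{equation}

\smallskip\noindent\emph{Step 5: the cost of the lift.}
Let $P^*=(x',x_m+\dot z(s_0),y',y_m+z(s_0),t)$. This point lies in $\Omega$ by \eqref{eq:f}, and in $\mathcal A$ by the choice of $s_0$. The lifted process is the diffusion started at $P^*$, shifted by a Cameron--Martin vector of squared norm
\[
 \frac12\int_{s_0}^{s_n}\ddot z^2\dd s=\frac{\theta^2b^2}8\,\eps n.
\]
Write $p=p_{P^*}(s_n-s_0)$. For $0<q<1$, H\"older's inequality applied to the Cameron--Martin density gives
\[
 \PP_P(\mathcal R_n)\leq p^{1-q}\exp\Bigl(\frac{\theta^2b^2}{16q}\,\eps n\Bigr).
\]
By Lemma~\ref{lem:survival}, $p^{-q}\leq C'\exp(qN^2\eps n/16)$, where $N=(1+4\eps)M$. The choice $q=\theta b/N$ yields $\PP_P(\mathcal R_n)\leq C'p\exp(\theta bN\eps n/8)$. Thus \eqref{eq:TR} becomes
\[
 \PP_P(\mathcal T_n)\leq C'p\,e^{-\Theta\eps n},\qquad
 \Theta=\frac{(3-C\eps)\bar a^3-\theta Nb^3}{8b^2}-\frac{\log(3/\eps^2)}\eps.
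\]
By \eqref{eq:Mb} and $\gamma<c_*$, we can fix $\eps$ so that the first numerator is a positive number independent of $M$. Since $b\to0$ as $M\to\infty$, we have $\Theta\geq1$ for $M\geq M_0$.

Since $P^*\in\mathcal A$, \eqref{eq:Harnack} applied to survival probabilities shows that $p_{P^*}(T')\leq C'p_A(T')$ for all $T'\geq1$. Given a large $T$, take the largest $n$ with $s_n-s_0\leq T$. Then $s_n-s_0\geq T/2$, and the event in the proposition is contained in $\mathcal T_n$. The result follows.
\end{proof}

\subsection{Solutions of minimal growth}

\begin{theorem}\label{thm:rigidity}
Let $\gamma$, $M$, and $\psi$ be as in Proposition~\ref{prop:trapped}. Let $W\in C(\overline\Omega)$ be a non-negative solution in $\Omega$ which vanishes on $\Delta$. Assume that $W(A)=0$ and that, for some $C$,
\begin{equation}\label{eq:minimal}
 \sup_{D_R}W\leq\frac C{p_A(CR^2)}\qquad\text{for all large }R.
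\end{equation}
Then $W\equiv0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:survival}, $\lambda=\limsup_{T\to\infty}(-\log p_A(T)/\log T)$ is finite. For each $\eps\in(0,1)$, \eqref{eq:minimal} gives $\sup_{D_R}W\leq C_\eps R^{2\lambda+2\eps}$ for $R\geq1$. In particular, the local martingale $W(Z_{s\wedge\tau})$ is a martingale, and
\begin{equation}\label{eq:repr}
 W(P)=\EE_P[W(Z_T);\tau>T].
\end{equation}
By scaling, the $L^{1/\eps}(\PP_P)$ norm of $W(Z_T)\mathbf 1_{\{\tau>T\}}$ is $O(T^{\lambda+\eps})$. By \eqref{eq:Harnack}, $W=0$ on $\mathcal A$. Let $t(P)<t(A)$, and let $T\to\infty$ along a sequence on which $p_A(T/2)\leq T^{-\lambda+\eps}$. H\"older's inequality and Proposition~\ref{prop:trapped} give
\[
 W(P)\leq C\,T^{\lambda+\eps}\,T^{-(1-\eps)(1+\lambda-\eps)}.
\]
For small $\eps$ the exponent is negative. Thus $W=0$ for $t<t(A)$, and \eqref{eq:repr} then shows that $W=0$ everywhere.
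\end{proof}

\section{Reference-point balance and oscillation reduction}\label{sec:balance}

We now assume the hypotheses of Theorem~\ref{thm:main}, with $M_0$ from Proposition~\ref{prop:trapped}. Constants depend only on $m,M,\gamma$. We follow the blow-up and oscillation scheme of \cite{N}, with two changes. Every solution is compared with the single function $h=h_{10}$, which removes the dependence on $H$. Also, the blow-up scale maximizes the imbalance itself, which produces \eqref{eq:minimal}.

For $P_1\in\Delta\cap Q_1$, the function $h$ is a solution in $D_2(P_1)$, and
\begin{equation}\label{eq:h}
 0<h\leq1,\qquad h(A_1^-(P_1))\geq c(m,M)>0.
\end{equation}
The lower bound holds because the points $A^-_\rho(P_1)$, $\rho\geq1$, trace out a path in the cone $P_1\circ\mathcal C$.

\subsection{Uniform reference-point comparison}

\begin{proposition}\label{prop:balance}
We have $h(A_r^+(P_1))\leq Ch(A_r^-(P_1))$ for all $P_1\in\Delta\cap Q_1$ and $0<r\leq1$.
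\end{proposition}

\begin{proof}
Suppose not. Then there are admissible graphs $\psi_j$ with associated functions $h^j$, boundary points $P_j\in Q_1$, and scales $\rho_j\leq1$, such that
\[
 H_j(r):=\frac{h^j(A_r^+(P_j))}{h^j(A_r^-(P_j))}
\]
satisfies $H_j(\rho_j)\to\infty$. Let $r_j$ maximize $H_j$ on $[\rho_j,1]$. By \eqref{eq:chains} and \eqref{eq:h}, $H_j(r)\leq Cr^{-K}$, so $r_j\to0$. Let $\Omega_j$ be the domain defined by $(\psi_j)_{P_j,r_j}$, let $p^j$ denote survival probabilities in $\Omega_j$, and set
\[
 W_j(P)=\frac{h^j(P_j\circ\delta_{r_j}P)}{h^j(A_{r_j}^+(P_j))}.
\]
Then $W_j(A_1^+)=1$ and $0<W_j(A_1^-)\to0$. By the choice of $r_j$,
\[
 W_j(A_R^+)\,W_j(A_1^-)\leq W_j(A_R^-),\qquad1\leq R\leq1/r_j.
\]
Take $R$ in this range and so large that $A_1^-\in Q_{R/K}$. Apply \eqref{eq:weak} in $\Omega_j$ at scale $R$, with $\tilde w=W_j$ and with $w$ the survival function $h_{8R^2}$ of $\Omega_j$. This gives
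\[
 p^j_{A_1^-}(8R^2)\,W_j(A_R^-)\leq KW_j(A_1^-).
\]
The last two displays and \eqref{eq:Carleson} imply
\begin{equation}\label{eq:growth}
 \sup_{\Omega_j\cap Q_{R/K}}W_j\leq KW_j(A_R^+)\leq\frac{K^2}{p^j_{A_1^-}(8R^2)}.
\end{equation}

By \eqref{eq:Lip} and the Arzel\`a--Ascoli theorem, a subsequence of the rescaled graphs converges locally uniformly to an intrinsic Lipschitz function $\psi_\infty$ with constant $M$. Since $P_j\in Q_1$ and $r_j\to0$, the map $P\mapsto P_j\circ\delta_{r_j}P$ sends any compact set into $Q_2$ for large $j$. Hence $\cyl^+_\infty(\psi_\infty)\leq\gamma\max\{M,M_0\}^{-2/9}$. A compact trajectory in $\Omega_{\psi_\infty}$ lies in $\Omega_j$ for large $j$, so
\[
 \liminf_{j\to\infty}p^j_{A_1^-}(T)\geq p^\infty_{A_1^-}(T)>0.
\]
By \eqref{eq:growth}, the $W_j$ are locally uniformly bounded. By \eqref{eq:decay} and interior estimates, their zero extensions are locally equicontinuous. A subsequential limit $W$ is a non-negative solution in $\Omega_{\psi_\infty}$, vanishes on the boundary, and satisfies \eqref{eq:minimal} with $A=A_1^-$. Also $W(A_1^-)=0$ and $W(A_1^+)=1$. This contradicts Theorem~\ref{thm:rigidity}, applied with the Lipschitz constant $\max\{M,M_0\}$.
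\end{proof}

\subsection{Boundary and interior oscillation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=v/h$. By \eqref{eq:weak} and \eqref{eq:h},
\begin{equation}\label{eq:qbounds}
 C^{-1}v(A_1^-)\leq q\leq Cv(A_1^+)\qquad\text{in }D_{1/K}.
\end{equation}
The same holds for $u$. Together with Proposition~\ref{prop:balance}, this gives the positivity of $u$ and \eqref{eq:backward}.

Choose $r_0$ so that $Q_{2r_0}(P_1)\subset Q_{1/K}$ whenever $P_1\in Q_{r_0}$. Let $P_1\in\Delta\cap Q_{r_0}$ and $r\leq r_0$, and let $q_-$ and $q_+$ be the infimum and supremum of $q$ on $D_{2r}(P_1)$. One of the non-negative solutions $v-q_-h$ and $q_+h-v$, call it $w$, is at least $\frac12(q_+-q_-)h$ at $A_r^-(P_1)$. By \eqref{eq:weak} and Proposition~\ref{prop:balance},
\[
 \frac wh\geq\frac{w(A_r^-(P_1))}{Kh(A_r^+(P_1))}\geq c(q_+-q_-)\qquad\text{in }D_{r/K}(P_1).
\]
The oscillation of $q$ thus drops by the factor $1-c$. Iteration gives $\sigma\in(0,1)$ such that
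\begin{equation}\label{eq:osc}
 \osc_{D_r(P_1)}q\leq Cr^\sigma v(A_1^+),\qquad0<r\leq r_0.
\end{equation}

Let $P,\tilde P\in D_\kappa$, with $\kappa$ small, and put $\rho=d_\K(\tilde P,P)$. We can write $P=A_r(P_1)$, where $P_1\in\Delta$ differs from $P$ only in $x_m$. If $\tilde P\notin Q_{r/(2K)}(P)$, then $r\leq C\rho$, both points lie in $D_{C\rho}(P_1)$, and \eqref{eq:osc} gives
\begin{equation}\label{eq:qHolder}
 |q(P)-q(\tilde P)|\leq C\rho^\sigma v(A_1^+).
\end{equation}
Suppose instead that $\tilde P\in Q_{r/(2K)}(P)$. By \eqref{eq:chains} and Proposition~\ref{prop:balance}, $h$ is comparable to $h(P)$ on $Q_{r/K}(P)$. By \eqref{eq:osc}, the solution $v-q(P)h$ is bounded there by $Cr^\sigma v(A_1^+)h(P)$, and it vanishes at $P$. The interior Lipschitz estimate gives $|q(P)-q(\tilde P)|\leq C(\rho/r)r^\sigma v(A_1^+)$. Since $\rho\leq Cr$, \eqref{eq:qHolder} holds in this case too.

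Finally, $v/u=(v/h)/(u/h)$. Estimates \eqref{eq:qbounds} and \eqref{eq:qHolder}, for both $u$ and $v$, imply \eqref{eq:Holder}.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. All functions below depend only on $(x_m,y_m,t)$. We write $x=x_m$, $y=y_m$, and $s=-t$, so that $\K=\partial_x^2+x\partial_y+\partial_s$. The domain will contain an upper region which the diffusion cannot leave, and a lower region in which survival is more likely.

\subsection{The domain}

Let $k_*=3\bar a^3/32$. Fix $k>k_*$ and $\eps>0$ such that
\begin{equation}\label{eq:choice}
 (1+\eps)(k/k_*)^{2/9}c_*<\gamma.
\end{equation}
Put $\mu_0=k+\bar a^3/2$, and fix numbers
\[
 \mu_0<\mu_-<\mu_+<\mu_1<\mu_0+\tfrac12(k-k_*).
\]
Let $\Psi_0(\zeta)=\frac32(3\zeta-2)_+^{1/3}$, and choose $L>1$ with $k\Psi_0(L)>\mu_1$. Translate $(1+\eps)\min\{\Psi_0,\Psi_0(L)\}$ slightly to the right and mollify it. This gives $\eps_1>0$ and a smooth non-decreasing function $\Psi$, constant near $+\infty$, such that
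\begin{equation}\label{eq:Psi}
\begin{gathered}
 [\Psi]_{C^{0,1/3}}\leq(1+\eps)\tfrac32\,3^{1/3},\qquad\Psi=0\ \text{ on }(-\infty,\tfrac23+\eps_1],\\
 \Psi_1:=\Psi-\eps_1\geq\min\{\Psi_0,\Psi_0(L)\}\ \text{ on }[1,\infty).
\end{gathered}
\end{equation}
None of these choices depends on $M$. For large $M$, let $N=M-M^{1/3}$ and $b=(8k/N)^{1/3}$. Define
\[
 \psi=N\sqrt{s_+}+\phi(z,s),\qquad z=y-\tfrac23Ns_+^{3/2},\qquad
 \phi(z,s)=b\sqrt s\,\Psi\Bigl(\frac z{bs^{3/2}}\Bigr),
\]
with $\phi=0$ for $s\leq0$. The domain $\Omega_\psi$ is dilation invariant.

\begin{lemma}
For large $M$, the function $\psi$ is intrinsic Lipschitz with constant $M$, and $\cyl_\infty(\psi)\leq\gamma M^{-2/9}$.
\end{lemma}

\begin{proof}
The defect is $\eta=b^{2/3}[\Psi]_{C^{0,1/3}}$. By \eqref{eq:cstar2}, this is at most $(1+\eps)(k/k_*)^{2/9}c_*N^{-2/9}$, so the second assertion follows from \eqref{eq:choice}.

For $s>0$ we have $|\phi|\leq Cb\sqrt s$, $|\partial_s\phi|\leq Cb/\sqrt s$, and $|\partial_z\phi|\leq C/s$, with $C$ independent of $M$. Take two points $(y,s)$ and $(\tilde y,\tilde s)$, and put $l=s-\tilde s$, $\tilde\phi=\phi(\tilde z,\tilde s)$, and $E=y-\tilde y-l\tilde\psi$. Since $\sqrt{s_+}$ is $\frac12$-H\"older with constant one,
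\[
 |z-\tilde z-l\tilde\phi|\leq|E|+N|l|^{3/2}.
\]
Consequently,
\begin{align*}
 |\phi(z,s)-\phi(z,\tilde s)|&\leq Cb|l|^{1/2},\\
 |\phi(z,\tilde s)-\phi(\tilde z+l\tilde\phi,\tilde s)|&\leq\eta|E|^{1/3}+\eta N^{1/3}|l|^{1/2},\\
 |\phi(\tilde z+l\tilde\phi,\tilde s)-\phi(\tilde z,\tilde s)|&\leq Cb\min\{|l|/\sqrt{\tilde s},\sqrt{\tilde s}\}\leq Cb|l|^{1/2},
\end{align*}
where the last difference is zero if $\tilde s\leq0$. Thus
\[
 |\psi-\tilde\psi|\leq(N+\eta N^{1/3}+Cb)|l|^{1/2}+\eta|E|^{1/3}.
\]
This implies \eqref{eq:Lip} for large $M$, because $\eta,b\to0$.
\end{proof}

\subsection{Two decay exponents}

For $s>0$, introduce coordinates $\xi,\zeta$ by
\[
 x=(N+b\xi)\sqrt s,\qquad y=(\tfrac23N+b\zeta)s^{3/2}.
\]
The domain becomes $\{\xi>\Psi(\zeta)\}$, and $s\dot\zeta=\xi-\frac32\zeta$ along paths. Since $\Psi(1)>\frac32$, no path in $\Omega$ can leave
\[
 \Omega^+=\Omega\cap\{s>0,\ \zeta\geq1\}.
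\]
For $\mu\in\R$, put $\lambda(\mu)=N^2/16-1/4+\mu/b^2$, and let $\lambda_\pm=\lambda(\mu_\pm)$. For large $M$, $0<\lambda_-<\lambda_+$. Given a smooth function $\vartheta(\zeta)$, choose $V$ with $V'=\vartheta-k$ and set
\[
 \mathcal E=s^{\lambda(\mu)}\exp\Bigl(\frac{x^2}{8s}-\frac{V(\zeta)}{b^2}\Bigr).
\]
In the new coordinates,
\[
 s\K=b^{-2}\partial_\xi^2-\tfrac12(N/b+\xi)\partial_\xi+(\xi-\tfrac32\zeta)\partial_\zeta+s\partial_s.
\]
Using $Nb^3=8k$, we obtain for $F=F(\xi,\zeta)$
\begin{equation}\label{eq:conj}
 \frac{b^2s}{\mathcal E}\K(\mathcal EF)=F_{\xi\xi}
 +\Bigl(\mu-\vartheta\xi+\tfrac32(\vartheta-k)\zeta-\frac{b^4\xi^2}{16}\Bigr)F
 +b^2(\xi-\tfrac32\zeta)F_\zeta.
\end{equation}

\begin{lemma}\label{lem:upper}
For each large $M$ there is $C$, independent of $T$, such that
\[
 h_T\leq C(s/T)^{\lambda_+}e^{x^2/(8s)}\qquad\text{in }\Omega^+\cap\{s<T\}.
\]
\end{lemma}

\begin{proof}
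We first find a smooth $\vartheta>0$ on $[1,\infty)$, equal to $k$ near infinity, with
\begin{equation}\label{eq:HJ}
 a_1\vartheta^{2/3}-\vartheta(\tfrac32\zeta-\Psi_1)+\tfrac32k\zeta>\mu_1.
\end{equation}
The left-hand side is concave in $\vartheta$. By a partition of unity, it suffices to solve \eqref{eq:HJ} for each $\zeta$ separately. For $\zeta\geq L$, the value $\vartheta=k$ works. For $1\leq\zeta\leq L$, write $\zeta=(2+q^3)/3$ with $q\geq1$. By \eqref{eq:Psi},
\[
 \tfrac32\zeta-\Psi_1\leq D(q):=\tfrac12(q-1)^2(q+2).
\]
Moreover, $\sup_{\vartheta>0}(a_1\vartheta^{2/3}-\vartheta D)=\bar a^3/(2D^2)$, which is infinite at $q=1$. The supremum over $\vartheta$ of the left-hand side of \eqref{eq:HJ} is therefore at least
\[
 k+\frac k2q^3+\frac{\bar a^3}{2D^2}\geq k+\frac{k-k_*}2+\frac{\bar a^3}2\Bigl(\frac3{32}q^3+\frac1{D(q)^2}\Bigr).
\]
The last bracket is convex on $(1,\infty)$, because $D$ is log-concave. At $q=2$, where $D=2$ and $D'=9/2$, it equals $1$ and its derivative vanishes. So it is at least $1$, and the supremum exceeds $\mu_1$. This gives $\vartheta$. The function $V$ is bounded on $[1,\infty)$.

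In $\Omega^+$ we have $r:=\xi-\Psi_1(\zeta)\geq\eps_1$. Take $\mu=\mu_+$ and
\[
 F=\Ai(\vartheta^{1/3}r-a_1)+\eps_2.
\]
Then $\eps_2\leq F\leq C$ and $F_{\xi\xi}=(\vartheta r-a_1\vartheta^{2/3})(F-\eps_2)$. The function $(\xi-\frac32\zeta)F_\zeta$ is bounded independently of $M$, since $F_\zeta$ vanishes for large $\zeta$ and decays rapidly in $\xi$. By \eqref{eq:HJ}, the right-hand side of \eqref{eq:conj} is at most
\[
 -(\mu_1-\mu_+)F+\eps_2(a_1\vartheta^{2/3}-\vartheta r)+Cb^2.
\]
The middle term is positive only where $\vartheta^{1/3}r<a_1$. There $F$ is bounded below independently of $\eps_2$, because $r\geq\eps_1$. Choosing first $\eps_2$ small and then $M$ large, we get $\K(\mathcal EF)\leq0$ in $\Omega^+$.

Along the diffusion started in $\Omega^+$ and killed on $\Delta$, the function $\mathcal EF$ is thus a non-negative supermartingale. It is at least $cT^{\lambda_+}$ on $\Omega^+\cap\{s=T\}$. Hence $cT^{\lambda_+}h_T\leq\mathcal EF$.
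\end{proof}

\begin{lemma}\label{lem:lower}
For each large $M$ there are $P_1\in\Omega\cap\{s=1\}$ and $c>0$ such that $h_9(\delta_rP_1)\geq cr^{2\lambda_-}$ for $0<r\leq1$.
\end{lemma}

\begin{proof}
Take $\mu=\mu_-$ and $\vartheta=\bar a^3$. Let $\mathsf e_R$ be the positive, $L^2$-normalized Dirichlet ground state of $-\partial_\xi^2+\bar a^3\xi$ on $(0,R)$. Denote its eigenvalue by $E_R$, and let $d_R=\int\xi\mathsf e_R^2$. As $R\to\infty$, these converge to their half-line values: $E_R\to a_1\bar a^2=\frac32\bar a^3$ and $d_R\to1$. Note that
\[
 \mu_--\tfrac32\bar a^3+\tfrac32(\bar a^3-k)\tfrac23=\mu_--\mu_0>0.
\]
We can therefore fix $R$ and $\eps_3>0$ such that $|\zeta-\frac23d_R|\leq2\eps_3$ implies
\begin{equation}\label{eq:room}
 \Psi(\zeta)=0,\qquad\mu_--E_R+\tfrac32(\bar a^3-k)\zeta\geq\eps_3.
\end{equation}
Define $\chi$ by $\chi(0)=0$ and $\chi'(\xi)=\mathsf e_R(\xi)^{-2}\int_0^\xi(r-d_R)\mathsf e_R(r)^2\dd r$. The integral vanishes to third order at both endpoints, so $\chi$ and $\chi'$ are bounded. Put
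\[
 \omega=\zeta-\tfrac23d_R-b^2\chi(\xi),\qquad U=\eps_3^2-\omega^2,\qquad
 \mathcal G=\mathsf e_R^{-2}\partial_\xi(\mathsf e_R^2\partial_\xi)+b^2(\xi-\tfrac32\zeta)\partial_\zeta.
\]
Then $\mathcal G\omega=-\frac32b^2(\omega+b^2\chi)$. For large $M$, \eqref{eq:room} holds on the set
\[
 \Omega^-=\{s>0,\ 0<\xi<R,\ U>0\},
\]
so that $\Omega^-\subset\Omega$. On this set,
\[
 \mathcal GU=3b^2\omega(\omega+b^2\chi)-2b^4\chi'^2=-3b^2U+3b^2\eps_3^2+O(b^4)\geq-3b^2U.
\]
For $F=\mathsf e_RU$, the right-hand side of \eqref{eq:conj} is therefore at least $(\eps_3-3b^2-b^4R^2/16)F\geq0$. So $\mathcal EF$ is a subsolution in $\Omega^-$. It is bounded for $s\leq9$ and vanishes on the lateral boundary of $\Omega^-$. Optional stopping gives $\mathcal EF\leq Ch_9$ in $\Omega^-\cap\{s<9\}$. Since $\mathcal EF$ is homogeneous of degree $2\lambda_-$, any $P_1\in\Omega^-\cap\{s=1\}$ has the required property.
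\end{proof}

\subsection{A discontinuous quotient}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For large $M$ we have $\psi\leq3M$ on $\{s\leq9\}$, whereas $\Lambda\geq8M$. Hence $h_9(A_1^\pm)\to1$ as $M\to\infty$. Fix $M$ so large that $\mathfrak h(h_9)<H$ and the preceding lemmas apply.

For $T>9$ and $t(P)>-9$, define
\[
 w(P)=\EE_P\bigl[(h_T\mathbf 1_{\Omega^+})(Z_{t(P)+9});\ \tau>t(P)+9\bigr].
\]
This is a non-negative solution in $D_2$ which vanishes continuously on the graph. Since $\Omega^+$ cannot be left, the Markov property gives
\begin{equation}\label{eq:one}
 w=h_T\qquad\text{in }\Omega^+\cap\{s<9\}.
\end{equation}
By Lemma~\ref{lem:upper}, $w(A_1^+)\leq CT^{-\lambda_+}\EE\,e^{X^2/72}$, where $X$ is Gaussian with mean $\Lambda$ and variance $20$. This expectation is finite. Put $\rho=3/\sqrt T$. By \eqref{eq:weak}, $w\leq C\rho^{2\lambda_+}h_9$ in $D_{1/K}$, with $C$ independent of $T$. Dilation invariance gives $h_T=h_9\circ\delta_\rho$. For $P^n=\delta_{\rho^n}P_1$ and large $n$, it follows that
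\[
 \frac{w(P^n)}{h_T(P^n)}\leq C\rho^{2\lambda_+}\frac{h_9(P^n)}{h_9(P^{n+1})}.
\]
By Lemma~\ref{lem:lower}, the lower limit of the last fraction is at most $\rho^{-2\lambda_-}$. Fix $T$ so large that $C\rho^{2(\lambda_+-\lambda_-)}\leq\frac12$. Then $\liminf_nw(P^n)/h_T(P^n)\leq\frac12$. The origin lies in the closure of $\Omega^+$, so \eqref{eq:one} shows that $w/h_T$ has no limit there.

By \eqref{eq:weak}, $h_T/h_9$ lies between two positive constants near the origin. Hence at least one of $w/h_9$ and $h_T/h_9$ has no limit at the origin. Call its numerator $\tilde w$, and take $u=h_9$ and $v=h_9+c\tilde w$, with $c>0$ so small that $\mathfrak h(v)\leq H$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Boundedness and continuity of quotients are different properties for $\K$. Boundedness holds in all intrinsic Lipschitz domains, by \eqref{eq:weak}. Continuity can fail even when the defect is arbitrarily small, provided $M$ is large. The dependence of the threshold in \cite{N} on $M$ is thus unavoidable. Its dependence on $H$ can be removed, and its dependence on the dimension disappears to leading order.

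We have determined $\eta_*$ only asymptotically as $M\to\infty$. Its value for a given $M$ remains open. The constants $C$ and $\sigma$ in Theorem~\ref{thm:main} come from a compactness argument and are not explicit. Finally, Section~\ref{sec:bridge} relies on the Gaussian structure of the diffusion, so the proof does not cover the operators with rough coefficients studied in \cite{LN}.

\end{document}
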